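\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Imo}{Im}
\DeclareMathOperator{\Duf}{Duf}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fa}{\mathfrak a}\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
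\newcommand{\fp}{\mathfrak p}\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}\newcommand{\bc}{\mathbb C}
\newcommand{\ca}{\mathcal A}\newcommand{\cd}{\mathcal D}
\newcommand{\ch}{\mathcal H}\newcommand{\co}{\mathcal O}
\newcommand{\cq}{\mathcal Q}\newcommand{\cw}{\mathcal W}
\newcommand{\Om}{\Omega}

\begin{document}

\title{The Induction Theorem in Non-commutative Equivariant Cohomology
beyond Quadratic Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar's induction theorem assumes an invariant form which is nondegenerate
on both the Lie algebra and the subalgebra. We replace the form by an
arbitrary invariant symmetric tensor, allow any closed subgroup, and find
the necessary and sufficient condition for induction to give an isomorphism
for all differential algebras. This yields Vogan's conjecture on Dirac
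cohomology, with its description by the Duflo map, for pairs in which
neither Lie algebra need be quadratic. We also extend the quantization
theorem of Alekseev--Meinrenken to all Lie algebras.
\end{abstract}

\section*{Introduction}

Let $G$ be a real Lie group, possibly disconnected, let $R$ be a closed
subgroup, and let $\fg\supset\fr$ be their complexified Lie algebras. The
pair is called quadratic if $\fg$ has a $G$-invariant symmetric form which
is nondegenerate on $\fg$ and on $\fr$. For such pairs, Kumar [Ku, Theorems
2.2 and 2.5] introduced the functor $\Ind_{G/R}(B)=(\cw(\fg)\otimes B)_R$,
where $\cw(\fg)$ is the non-commutative Weil algebra of [AM$_1$]. For every
$R$-manifold $M$ he obtained algebra isomorphisms
\begin{equation}
\ch_G(G\times^RM)\simeq H\bigl(\Ind_{G/R}(\Om(M))\bigr)\simeq\ch_R(M).
\tag{$*$}
\end{equation}
The case of a point is Vogan's conjecture, proved by Huang--Pand\v zi\'c
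[HP] and Kostant [Ko$_2$] for reductive pairs. Another proof for quadratic
pairs is in [AM$_3$, Theorem D]. More recently, Afentoulidis-Almpanis and
Subag [AS$_1$], [AS$_2$] proved analogues of the conjecture for deformation
families of reductive groups and for Cartan motion groups, which in general
are not quadratic.

We start instead from any tensor $t\in S^2(\fg)^G$, viewed as a map
$t:\fg^*\to\fg$. It may be degenerate or zero. It still defines a
$G$-differential algebra $\cw(\fg)=U(\fg)\otimes\Cl(\fg^*,t)$, and hence a
functor $\Ind_{G/R}$. Let $\fr^\perp\subset\fg^*$ be the annihilator of
$\fr$ and put $\fh=\fg/t(\fr^\perp)$. We construct a functorial algebra
homomorphism
\[
[\Phi_B]:H\bigl(\Ind_{G/R}(B)\bigr)\longrightarrow H_R(B;\fh),
\]
whose target is the cohomology of a Cartan complex $(S(\fh)\otimes B)^R$.
Our main result (Theorem 3.4) is that \emph{$[\Phi_B]$ is an isomorphism for
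every $R$-differential algebra $B$ if and only if}
\begin{equation}
\text{\emph{the composite $\fg^*\xrightarrow{\,t\,}\fg\to\fg/\fr$ has an
$R$-equivariant section.}}\tag{S}
\end{equation}
For nondegenerate $t$, the target is the usual $H_R(B)$, and (S) asks for an
$R$-stable complement to $\fr$. In that case the sufficiency is in substance
known ([DV], [Ku], [AM$_3$]). To our knowledge, the sufficiency for general
$t$ and the necessity are new. The necessity is proved by testing on
finite-dimensional $B$. De Rham complexes suffice as test objects if $R$
acts semisimply on $\fg$ (Remark 3.7); we do not know whether they always do.

Condition (S) holds whenever the form $t$ is nondegenerate on $\fr^\perp$.
Under this hypothesis alone we recover $(*)$ as it stands (Corollary 3.8).
Taking $M$ to be a point, we get Vogan's conjecture for the cubic Dirac
operator, and the resulting map $U(\fg)^G\to U(\fr)^R$ corresponds to the
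projection $\fg\to\fr$ under the Duflo maps (Theorem 4.2). This covers all
semidirect products $R\ltimes V$ with $V$ an orthogonal representation of an
arbitrary Lie group $R$, and all naturally reductive Riemannian homogeneous
spaces with $G$ connected and effective.

The multiplicativity of $[\Phi_B]$ rests on Theorem 2.1: for every
$(\fg,t)$, the quantization map is multiplicative up to homotopy. For
nondegenerate $t$ this gives [AM$_1$, Theorem 7.1]. For $t=0$ it gives the
Duflo isomorphism on Lie algebra cohomology ([PT], [AM$_4$]). The proof uses
the Kashiwara--Vergne theorem and the homotopy operator which [AM$_4$]
introduced for $t=0$.

\section{Weil algebras attached to an invariant tensor}

Vector spaces are complex and $\mathbb Z/(2)$-graded, tensor products are
algebraic, and brackets of operators are super-commutators. A
\emph{$G$-differential space} is a smooth $G$-module with an equivariant
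differential $d$ and anticommuting odd operators $i_a=i(a)$, linear and
equivariant in $a\in\fg$, such that $L_a=[d,i_a]$ is the derivative of the
action. In a \emph{$G$-differential algebra}, $G$ acts by automorphisms and
these operators are derivations. The \emph{basic} subcomplex $B_G$ consists
of the invariants killed by all $i_a$. Morphisms and \emph{$G$-homotopies}
must commute with $G$ and with the $i_a$.

Let $\co(\fg)$ be the algebra of formal power series on $\fg$. It is dual to
$S(\fg)$ and acts on it by $F\cdot e^x=F(x)e^x$. Identities involving $e^x$
are read degree by degree in $x$. A formal map $z$ with $z(0)=0$ induces
$z_*:e^x\mapsto e^{z(x)}$. As operators on $S(\fg)$, we have
$[u,F]=-\partial_uF$ for multiplication by $u\in\fg$, and
$[L_a,F]=-\partial_{[a,x]}F$.

Fix $t\in S^2(\fg)^G$. We regard it both as a symmetric form on $\fg^*$ and
as a map $\fg^*\to\fg$. Let $\{e_c\}$ and $\{\theta^c\}$ be dual bases of
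$\fg$ and $\fg^*$.

\begin{definition}
Put
\[
W(\fg)=S(\fg)\otimes\wedge(\fg^*),\qquad \cw(\fg)=U(\fg)\otimes\Cl(\fg^*),
\]
where $\mu\nu+\nu\mu=t(\mu,\nu)$ in $\Cl(\fg^*)$. In both algebras $\fg$ is
even, $\fg^*$ is odd, and $i_a$ is the derivation with $i_ax=0$ and
$i_a\mu=\mu(a)$. On $W(\fg)$ define
\[
d=d_0+\delta,\qquad d_0=\sum_c\theta^cL^S_{e_c}+d_\wedge,\qquad
\delta=\sum_c(t\theta^c)\,i(e_c).
\]
Here $L^S$ acts on $S(\fg)$ only, so $d_0$ is the Chevalley--Eilenberg
differential. The invariance and symmetry of $t$ give $[d_0,\delta]=0$ on
generators, so $W(\fg)$ is a $G$-differential algebra.

Let $\sym:S(\fg)\to U(\fg)$ and $q:\wedge(\fg^*)\to\Cl(\fg^*)$ be the
symmetrization maps. On $\cw(\fg)$ we want an odd derivation satisfying
\begin{equation}\label{gen}
dx=\sum_c[e_c,x]\otimes\theta^c,\qquad
d\mu=t\mu\otimes1+1\otimes q(d_\wedge\mu)\qquad(x\in\fg,\ \mu\in\fg^*).
\end{equation}
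Put $f(s)=\frac12\coth\frac s2-\frac1s$ and
\[
j_\fg(x)=\det\frac{\sinh(\ad x/2)}{\ad x/2},\qquad
\tau_\fg(x)=\frac12\sum_ci\bigl(f(\ad x)t\theta^c\bigr)\,i(e_c).
\]
The \emph{quantization map} is the bijection
\[
\cq=\cq_\fg=(\sym\otimes q)\circ j_\fg^{1/2}e^{\tau_\fg}:W(\fg)\to\cw(\fg).
\]
It commutes with $G$ and with the $i_a$. On $S(\fg)$ it is the Duflo map
$\Duf_\fg=\sym\circ j_\fg^{1/2}$.
\end{definition}

We use the following result of [AM$_1$, \S\S3, 6], in the normalization of
[AM$_3$]; see also [M, Chapter 7].

\begin{theorem}\label{AM}
If $t$ is nondegenerate, then \eqref{gen} defines an inner derivation $d$ of
$\cw(\fg)$, and $\cq d=d\cq$.
\end{theorem}

\begin{proposition}\label{chain}
For every $t$, \eqref{gen} defines a derivation of $\cw(\fg)$ and
$\cq d=d\cq$. Hence $\cw(\fg)$ is a $G$-differential algebra and $\cq$ is an
isomorphism of $G$-differential spaces.
\end{proposition}

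\begin{proof}
Let $\fn$ be $\fg^*$ with the Lie bracket $[\mu,\nu]=L_{t\mu}\nu$. The
double $\fd=\fg\ltimes\fn$ has the nondegenerate invariant form
\[
\langle x+\mu,y+\nu\rangle=\mu(y)+\nu(x)+t(\mu,\nu),
\]
by which we identify $\fd^*$ with $\fd$. The map $\pi(x+\mu)=x+t\mu$ is a
Lie homomorphism onto $\fg$, and its transpose is the inclusion
$\fn\subset\fd$. So $\pi$ takes the Casimir tensor of $\fd$ to $t$. Its
kernel $\fa$ is the orthogonal of $\fn$, and $[\fa,\fn]=0$.

Write $\pi$ also for the induced maps $W(\fd)\to S(\fg)\otimes\wedge(\fd)$
and $\cw(\fd)\to U(\fg)\otimes\Cl(\fd)$. The differential of $\cw(\fd)$ is
inner, so it descends to $U(\fg)\otimes\Cl(\fd)$. On the generators of the
subalgebra $\cw(\fg)$ it is given by \eqref{gen}. This proves the first
assertion.

Let $Z=S(\fd)\otimes\wedge(\fn)$, so that $\pi(Z)=W(\fg)$. Checking on
generators gives $\pi dw=d\pi w$ for $w\in Z$. Moreover $dZ\subset Z_1$,
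where $Z_1\subset W(\fd)$ consists of the elements with at most one exterior
factor outside $\fn$.

Write $j_\fd=(j_\fg\circ\pi)\,j_\fa$, where $j_\fa$ is the determinant taken
on $\fa$, and put $\cq^\flat=\cq_\fd\circ j_\fa^{-1/2}$. The function
$j_\fa$ is invariant, so it commutes with $d_0$. It is constant along $\fn$,
so it commutes with $\delta$ on $Z$. By Theorem \ref{AM},
\[
d\cq^\flat w=\cq^\flat dw\qquad(w\in Z).
\]
Now $\wedge^2\fa$ acts by zero on $Z_1$. Modulo $\wedge^2\fa$, the bivector
$\tau_\fd(x)$ is determined by $f(\ad x)|_\fn$, which depends only on
$\pi x$. Thus on $Z_1$ the coefficients of $(j_\fg\circ\pi)^{1/2}e^{\tau_\fd}$
may be taken in $\co(\fg)$. It follows that $\pi\cq^\flat w$ depends only on
$\pi w$ for $w\in Z_1$, and that it equals $\cq_\fg\pi w$ whenever
$\pi w\in W(\fg)$. Applying $\pi$ to the last display gives
$d\cq_\fg\pi w=\cq_\fg d\pi w$.
\end{proof}

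For a $G$-differential algebra $B$ we set
$\ch_G(B)=H((\cw(\fg)\otimes B)_G)$, and we write $\ch_G(M)$ for
$\ch_G(\Om(M))$.

\section{Multiplicativity of the quantization map}

\begin{theorem}\label{mult}
For every $(G,t)$, the maps $w\otimes w'\mapsto ww'$ and
$w\otimes w'\mapsto\cq^{-1}(\cq w\cdot\cq w')$ are $G$-homotopic.
Consequently, for any closed subgroup $R$ and any $R$-differential algebra
$B$, the map $\cq\otimes I$ induces an algebra isomorphism
\[
H\bigl((W(\fg)\otimes B)_R\bigr)\simeq H\bigl((\cw(\fg)\otimes B)_R\bigr).
\]
\end{theorem}

We first join the two products by a family. Identify $W(\fg)\otimes W(\fg)$
with $W(\fl)$, where $\fl=\fg\oplus\fg$ has the tensor $t\oplus t$. Write
$p=(x,y)$ for a point of $\fl$, and $\{e_A\},\{\theta^A\}$ for dual bases.
Let $i^k$ and $\theta_k^c$ $(k=1,2)$ be the contractions and generators
belonging to the two summands. Let $\Delta^*:\wedge(\fl^*)\to\wedge(\fg^*)$
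be restriction to the diagonal. Put
\[
z_s=s^{-1}\log(e^{sx}e^{sy}),\qquad
\kappa_s=\frac{j_\fg^{1/2}(sx)\,j_\fg^{1/2}(sy)}{j_\fg^{1/2}(sz_s)},\qquad
P_s=(z_s)_*\circ\kappa_s:S(\fl)\to S(\fg).
\]
Under $\sym$, the product of $U(\fg)$ is $(z_1)_*$. Under $q$, the Clifford
product is $\Delta^*\exp(-\frac12\sum_ci^1(t\theta^c)i^2(e_c))$. So the
second map of the theorem is $(P_1\otimes\Delta^*)e^\sigma$, where
\[
\sigma=\tau^1(x)+\tau^2(y)-\tau^{12}(z_1)-\tfrac12\sum_ci^1(t\theta^c)\,i^2(e_c)
\]
and $\tau^1,\tau^2,\tau^{12}$ denote $\tau_\fg$ formed with $i^1$, $i^2$,
$i^1+i^2$. Define
\[
\sigma_s(p)=s\,\sigma(sp),\qquad m_s=(P_s\otimes\Delta^*)\,e^{\sigma_s}.
\]
On each vector, $m_s$ is polynomial in $s$, and $m_0$ is the commutative
product. For $s\ne0$, scaling $\fg$ by $s$ identifies $W(\fg)$ for the
tensor $t$ with $W(\fg)$ for the tensor $st$, and it identifies $m_s$ with
the map $m_1$ of the latter. By Proposition \ref{chain}, every $m_s$ is
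therefore a morphism of $G$-differential spaces.

The Kashiwara--Vergne theorem is proved in [AM$_4$, \S3] in the following
form. We have changed the sign of $\phi$; the Jacobian used there gives the
same $\kappa_s$.

\begin{theorem}\label{KV}
There is a pair $\phi=(\phi_1,\phi_2)$ of Lie series in $x,y$, independent
of $\fg$, such that $\phi_s(p)=s^{-1}\phi(sp)=\sum\phi_s^A(p)e_A$ satisfies
$\dot P_s=P_s\circ\sum_A\phi^A_sL^S_{e_A}$.
\end{theorem}

\begin{definition}
A \emph{universal bivector} is a rule which assigns to each $(\fg,t)$ the
operator
\[
\beta=\sum_{k,l=1}^2\sum_ci^k\bigl(b_{kl}(\ad x,\ad y)\,t\theta^c\bigr)\,i^l(e_c),
\]
for fixed power series $b_{kl}$ in two noncommuting variables $X,Y$. Let
$b\mapsto b^*$ be the anti-automorphism with $X^*=-X$ and $Y^*=-Y$. Since
$t$ is invariant,
\begin{equation}\label{move}
\sum_cb\,t\theta^c\otimes b'e_c=\sum_cb\,b'^*t\theta^c\otimes e_c .
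\end{equation}
In particular we may always assume $b_{lk}=-b_{kl}^*$. Then, for
$\mu\in\fg^*$ placed in the $l$-th summand,
\begin{equation}\label{vmu}
[\beta,\mu]=i(v),\qquad v=2\,(b_{1l}\,t\mu,\ b_{2l}\,t\mu).
\end{equation}
The operator $\sigma_s$ is a universal bivector.
\end{definition}

The next lemma makes it unnecessary to compute the terms that involve $t$.
For related arguments with nondegenerate $t$, compare [AM$_2$] and [N].

\begin{lemma}\label{rigid}
Fix $s$. If $\beta$ is a universal bivector such that $m_s\beta$ commutes
with $d$ for every $(\fg,t)$, then $\beta=0$.
\end{lemma}

\begin{proof}
Take $\mu$ and $v$ as in \eqref{vmu}, and $u\in S(\fl)$. Since
$\beta(u\mu)=0$, we have $m_s\beta\,d(u\mu)=0$. Since
$\beta(\theta^A\mu)=-v^A$, this reads
\[
P_s\Bigl(\sum_Av^AL^S_{e_A}u+Fu\Bigr)=0
\]
with $F\in\co(\fl)$ independent of $u$. Dually, a first order differential
operator with principal part $\partial_{[v,p]}$ kills
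$\kappa_s\cdot(\varphi\circ z_s)$ for all $\varphi\in\co(\fg)$. Taking
$\varphi=1$ and then $\varphi$ linear gives $\partial_{[v,p]}z_s=0$.

Suppose that $b_{1l},b_{2l}$ are not both zero. Let $b'_1,b'_2$ be their
components in the lowest degree that occurs. Since $z_s=x+y+\cdots$, the
polynomial $Xb'_1+Yb'_2$ vanishes at $(\ad x,\ad y)$ whenever $t$ is
nondegenerate. Take $\fg=\mathfrak{gl}_{n+1}$, which contains the standard
module of $\mathfrak{gl}_n$. The polynomial then vanishes on all pairs of
$n\times n$ matrices, for every $n$, so it is zero. This forces
$b'_1=b'_2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}]
Consider the odd operator $i(\phi_s)=\sum\phi^A_si(e_A)$ on $W(\fl)$. For
$F\in\co(\fl)$ we have
\[
[d,F]=-\sum_A\theta^A\,\partial_{[e_A,p]}F-\sum_A(\partial_{t\theta^A}F)\,i(e_A).
\]
Also $L_a=L^S_a+\sum_A\theta^Ai([e_A,a])$ for $a\in\fl$. With the notation
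$a\cdot\phi_s=[a,\phi_s]-\partial_{[a,p]}\phi_s$, these formulas give
\[
[d,i(\phi_s)]=\sum_A\phi_s^AL^S_{e_A}+\sum_A\theta^Ai(e_A\cdot\phi_s)
-\sum_Ai(e_A)\,i(\partial_{t\theta^A}\phi_s).
\]
Since $\phi_s$ is equivariant for the diagonal, the middle sum equals
$\sum_c(\theta^c_1-\theta^c_2)\,i((e_c,0)\cdot\phi_s)$. Since $\Delta^*$
kills $\theta_1^c-\theta^c_2$, we have
\[
m_s\circ(\theta^c_1-\theta^c_2)=m_s\circ[\sigma_s,\theta^c_1-\theta^c_2].
\]
By Theorem \ref{KV},
\[
m_s\circ\sum_A\phi_s^AL^S_{e_A}
=(\dot P_s\otimes\Delta^*)e^{\sigma_s}+m_s\circ\partial_{[\phi_s,p]}\sigma_s .
\]
Finally, $\dot m_s=(\dot P_s\otimes\Delta^*)e^{\sigma_s}+m_s\dot\sigma_s$.
Combining these identities, we obtain
\[
\dot m_s-[d,m_s\,i(\phi_s)]=m_s\beta_s,
\]
where
\[
\beta_s=\dot\sigma_s-\partial_{[\phi_s,p]}\sigma_s
-\sum_c[\sigma_s,\theta^c_1-\theta^c_2]\,i((e_c,0)\cdot\phi_s)
+\sum_Ai(e_A)\,i(\partial_{t\theta^A}\phi_s).
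\]

Each of the four terms is a universal bivector. For the first this is clear.
For the second, $\ad$ of a Lie series is a series in $\ad x,\ad y$. For the
last two, the derivative of a Lie series in a direction $a$ is a series in
$\ad x,\ad y$ applied to $a$, and we use \eqref{move} and \eqref{vmu}.

The operator $\dot m_s-[d,m_si(\phi_s)]$ commutes with $d$. So $\beta_s=0$
by Lemma \ref{rigid}, and
\[
m_1-m_0=[d,h],\qquad h=\int_0^1m_s\,i(\phi_s)\,ds .
\]
The operator $h$ commutes with the diagonal action of $G$ and anticommutes
with the diagonal contractions, so it is a $G$-homotopy. Tensoring $h$ with
the product of $B$ gives a homotopy which takes pairs of basic elements to
basic elements. This proves the second assertion.
\end{proof}

\section{The induction theorem}

In this section $G$, $t$ and the closed subgroup $R$ are arbitrary.

\begin{definition}
Following [Ku], for an $R$-differential algebra $B$ we put
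$\Ind_{G/R}(B)=(\cw(\fg)\otimes B)_R$. For an $R$-manifold $M$ we put
$M_G=G\times^RM$.
\end{definition}

The geometric meaning of this functor, given in [Ku, Theorem 2.2], does not
depend on $t$.

\begin{lemma}\label{geo}
Let $A$ be a $G$-differential algebra which is a union of finite-dimensional
$G$-modules. Restriction to $M\subset M_G$ is an isomorphism of differential
algebras $(A\otimes\Om(M_G))_G\simeq(A\otimes\Om(M))_R$. In particular
$\ch_G(M_G)\simeq H(\Ind_{G/R}(\Om(M)))$.
\end{lemma}

\begin{proof}
Let $G\times R$ act on $G\times M$ by $(g,r)(g',m)=(gg'r^{-1},rm)$, and on
$A$ through $G$. Then $\Om(M_G)=\Om(G\times M)_R$. A $G$-invariant element
of $A\otimes\Om(G\times M)$ is determined by its value along $1\times M$,
which is an arbitrary element of $A\otimes\wedge(\fg^*)\otimes\Om(M)$. The
elements of $A\otimes\wedge(\fg^*)$ killed by all contractions project
isomorphically onto $A$. Hence restriction gives
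$(A\otimes\Om(G\times M))_G\simeq A\otimes\Om(M)$.

This map commutes with the action and the contractions of the diagonal copy
of $R$, which preserves $1\times M$. On $G$-basic elements these agree with
those of $1\times R$. Now take $R$-basic elements.
\end{proof}

\begin{definition}
Let $J\subset W(\fg)$ be the ideal generated by $\fr^\perp\subset\fg^*$ and
$t(\fr^\perp)\subset\fg$. It is stable under $R$ and the $i_a$, $a\in\fr$.
It is stable under $d$ because $\fr$ is a subalgebra. So we have a
homomorphism of $R$-differential algebras
\[
\rho:W(\fg)\to Y:=W(\fg)/J=S(\fh)\otimes\wedge(\fr^*),\qquad\fh=\fg/t(\fr^\perp).
\]
Set $H_R(B;\fh)=H((Y\otimes B)_R)$. In the Cartan model, this is the
cohomology of $(S(\fh)\otimes B)^R$ under
$d_B-\sum\bar t\theta^c\otimes i(e_c)$, where the sum is over a basis of
$\fr$ and $\bar t:\fr^*\to\fh$ is induced by $t$. If $t$ is nondegenerate,
then $\bar t$ is bijective and $Y$ is the classical Weil algebra of $\fr$.
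Define the functorial cochain map
\[
\Phi_B=(\rho\circ\cq^{-1})\otimes I:\Ind_{G/R}(B)\to(Y\otimes B)_R .
\]
\end{definition}

\begin{theorem}\label{main}
The induced map $[\Phi_B]:H(\Ind_{G/R}(B))\to H_R(B;\fh)$ is a homomorphism
of graded algebras. It is an isomorphism for every $R$-differential algebra
$B$ if and only if condition {\rm(S)} holds.
\end{theorem}

The first assertion follows from Theorem \ref{mult}. For the second, we
write $X=W(\fg)$ and must decide when
$\rho\otimes I:(X\otimes B)_R\to(Y\otimes B)_R$ is a quasi-isomorphism.

\begin{proof}[Proof of sufficiency]
We use a Koszul homotopy, as in [HP]. Transposing the section in (S) gives
an $R$-map $\varepsilon:\fg\to\fr^\perp$ with $\varepsilon t\mu=\mu$ for
$\mu\in\fr^\perp$. Let $k$ be the odd derivation of $X$ with
$kx=\varepsilon x$ for $x\in\fg$ and $k\mu=0$ for $\mu\in\fg^*$. It commutes
with $R$, anticommutes with $i_a$ for $a\in\fr$, and maps $X$ into $J$. So
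$N=[d,k]$ is a morphism of $R$-differential spaces $X\to J$.

The derivation $[\delta,k]$ acts on $\fg$ as the projection $t\varepsilon$
onto $t(\fr^\perp)$, and on $\fg^*$ as the projection $\varepsilon t$ onto
$\fr^\perp$. It therefore preserves the degree in $S(\fg)$ and is
diagonalizable on $J$ with positive integer eigenvalues. The remaining part
$[d_0,k]$ of $N$ lowers that degree. Hence $N$ is invertible on $J$.

It follows that $X=J\oplus\Ker N$ as $R$-differential spaces, that $\rho$
identifies $\Ker N$ with $Y$, and that $kN^{-1}$ is a contracting
$R$-homotopy of $J$. So $\rho$ is an $R$-homotopy equivalence, and
$\rho\otimes I$ is a quasi-isomorphism for every $B$.
\end{proof}

For the converse we need two lemmas. Call a map $f:V\to V_1$ of
finite-dimensional $R$-modules \emph{negligible} if $\tr(gf)=0$ for all
$R$-maps $g:V_1\to V$. The quotient of the category of finite-dimensional
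$R$-modules by the negligible maps is, as a symmetric tensor category, the
category of representations of a pro-reductive group ([AK]; see [EO,
\S\S2.2, 3.1]). Let $V\mapsto V'$ be the quotient functor followed by the
forgetful functor to vector spaces. It is linear and commutes with direct
sums, tensor products, duals, and symmetric and exterior powers. It need not
be exact. We have $f'=0$ exactly when $f$ is negligible.

\begin{lemma}\label{split}
If $f'$ is surjective, then $f$ has an $R$-equivariant right inverse.
\end{lemma}

\begin{proof}
The quotient category is semisimple, so there is $g$ with $fg-1$ negligible.
All positive powers of $fg-1$ have trace zero. So $fg-1$ is nilpotent and
$fg$ is invertible.
\end{proof}

Let $\fz$ be the center of $\fr$ and $\fs$ its largest semisimple ideal.
Every finite-dimensional $R$-module decomposes as $V=V^0\oplus V^+$. Here
$V^0$ is the largest subspace on which $\fs$ acts trivially and $\fz$
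nilpotently, and $V^+$ is the sum of the other components under generalized
$\fz$-weights and $\fs$-types. This decomposition is $R$-stable, functorial
and compatible with duals.

\begin{lemma}\label{negl}
If $V=V^0$, then $\fr'$ acts on $V'$ by zero.
\end{lemma}

\begin{proof}
Suppose that the action $f:\fr\to\End V$ is not negligible. Then some $gf$
is not nilpotent. Its Fitting decomposition gives a nonzero $R$-module
summand $\fr_1$ of $\fr$ and an $R$-map $g_1:\End V\to\fr_1$ with $g_1f=I$
on $\fr_1$. In particular, $\fr_1$ is a direct factor of the Lie algebra
$\fr$ and acts faithfully on $V$.

We claim that $\fr_1$ has a nonzero ideal $\fu$ whose elements act
nilpotently on $V$ and on $\fr_1$. If $[\fr_1,\operatorname{rad}\fr_1]\ne0$,
take this ideal. Otherwise $\fr_1$ is reductive, so
$[\fr_1,\fr_1]\subset\fs$. This forces $[\fr_1,\fr_1]=0$ and
$\fr_1\subset\fz$, and we take $\fu=\fr_1$.

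Let $0\ne n\in\fu$. By Jacobson--Morozov there is $F\in\End V$ with
$[[f(n),F],f(n)]=2f(n)$. Applying $g_1$ gives $[[n,g_1F],n]=2n$. This is
impossible, because $[n,g_1F]\in\fu$ acts nilpotently on $\fr_1$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Grade $X$ and $Y$ by giving degree $2$ to $\fg$ and degree $1$ to $\fg^*$.
Let $\fm=t(\fg^*)$, which is an ideal, and denote images in $\fg/\fm$ by a
bar.

\emph{Step 1: a partial homotopy inverse.} Let $E$ be a finite-dimensional
$\mathbb Z$-graded $R$-differential space. Apply the hypothesis to
$B=\bc\oplus E^*$, with zero product on $E^*$. It says that $\rho$ induces a
bijection between $R$-homotopy classes of degree zero morphisms $E\to X$ and
$E\to Y$.

Put $E_0=X^{\le4}+dX^4$ and $E_1=\rho(E_0)\supset Y^{\le4}$. Surjectivity
for $E_1$ gives $\psi:E_1\to X$ with $\rho\psi$ homotopic to the inclusion.
Injectivity for $E_0$ then gives an $R$-homotopy $h:E_0\to X$ such that
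\begin{equation}\label{htp}
I-\psi\rho=dh+hd\quad\text{on }E_0.
\end{equation}
For degree reasons $\psi(1)=1$. Hence $i_a\psi(\mu)=\mu(a)$ for
$\mu\in\fr^*$ and $a\in\fr$. So $\psi$ splits $\fg^*\to\fr^*$, and $\fr$ is
an $R$-module summand of $\fg$.

\emph{Step 2: the summand $\fg^+$.} Let $y\in S^n(\fh)$ be $\fr$-invariant,
with $n\le2$. It is a cocycle of $Y$, so there is a cocycle $w\in X^{2n}$
with $\rho(w)-y$ exact. Let $x\in S^n(\fg)$ be the part of $w$ of exterior
degree zero. The corresponding part of any exact element vanishes modulo
$\fm$, so $x$ and $y$ have the same image in $S^n(\bar\fg)$. The part of
exterior degree one of the equation $dw=0$, read modulo $\fm$, says that
this image is $\fg$-invariant.

Apply this to the images in $S(\fh)$ of the elements of $\fz$ and of the
Casimir tensor of $\fs$. We find that $\bar\fz$ is central in $\bar\fg$ and
that $\bar\fs$ is an ideal of $\bar\fg$. A semisimple ideal is a direct
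factor, so $\bar\fg^+=\bar\fs$. Thus $\fg^+=\fs_1\oplus\fm^+$, where $\fs_1$
is the ideal of $\fs$ complementary to $\fs\cap\fm$.

The symmetric map $t:(\fg^+)^*\to\fg^+$ has image $\fm^+$, so its kernel is
the annihilator of $\fm^+$. It therefore maps the annihilator of $\fs_1$
isomorphically onto $\fm^+$. Consequently the inclusion $\fg^+\subset\fg$
factors equivariantly through $\fr\oplus\fg^*\to\fg$.

\emph{Step 3: passage to $\fg'$.} The functor $V\mapsto V'$ gives a Lie
algebra $\fg'$, a subalgebra $\fr'$ and an invariant symmetric tensor $t'$.
Applied degree by degree, it turns $X$ into the algebra $W(\fg')$ of $t'$.
Let $\fm_1$ be the image of $t'$. By Step 2, $(\fg^+)'\subset\fr'+\fm_1$. By
Lemma \ref{negl}, $[\fr',(\fg^0)']=0$. Hence $\fr'+\fm_1$ is an ideal of
$\fg'$.

Suppose that this ideal is proper. Then $\fg'/(\fr'+\fm_1)$ has a quotient
$\fk$ which is one-dimensional or simple. Choose a cocycle
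$\gamma\in\wedge(\fk^*)$ of degree $1$ or $3$ which is not exact, and pull
it back to $\wedge(\fg'^*)$. The map $\fg'\to\fk$ has a Lie algebra section,
by Levi's theorem in the simple case. So $\gamma$ is not exact in
$\wedge(\fg'^*)$.

On the other hand, $\fk^*$ annihilates $\fm_1$, so it is killed by $t'$, and
$\gamma$ is a cocycle of $W(\fg')$. Since $\fk^*$ annihilates $\fr'$, we
also have $\rho'\gamma=0$. The image of \eqref{htp} under our functor now
gives $\gamma=dh'\gamma$. Apply the cochain map $W(\fg')\to\wedge(\fg'^*)$
which sets $\fg'$ equal to zero. It shows that $\gamma$ is exact in
$\wedge(\fg'^*)$, a contradiction.

So $\fg'=\fr'+\fm_1$. By Step 1, $(\fg/\fr)'=\fg'/\fr'$, and hence
$(\fg^*)'\to(\fg/\fr)'$ is surjective. Lemma \ref{split} gives (S).
\end{proof}

\begin{remark}
(1) Suppose that $R$ acts semisimply on $\fg$, for example that $R$ is
compact. Then (S) just says $\fg=\fr+t(\fg^*)$, and it already follows if
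$[\Phi_B]$ is bijective for $B=\Om(R)$. Indeed, by Lemma \ref{geo} for the
pair $(R,1)$, this means that $\rho:X\to Y$ is a quasi-isomorphism. Step 2
uses only surjectivity in cohomology. Since $\fr=\fz\oplus\fs$ now acts by
zero on $\fg^0$, Step 3 can be carried out in $\fg$ itself, where it uses
only injectivity in cohomology.

(2) The isomorphism can fail for a point. Let $G=SL_2(\mathbb R)$, let $t$
be nondegenerate, and let $R$ be a unipotent one-parameter subgroup. Every
$R$-invariant linear form on $\fg$ vanishes on $\fr$. So
$\fr^*\subset S(\fr^*)^R$ is not contained in the image of $[\Phi_\bc]$.
\end{remark}

Assume from now on that \emph{the form $t$ is nondegenerate on $\fr^\perp$}.
Then $\fp=t(\fr^\perp)$ is an $R$-stable complement to $\fr$, and (S) holds.
We have $t=t_\fr+t_\fp$, where $t_\fp\in S^2(\fp)$ is nondegenerate and
$t_\fr\in S^2(\fr)^R$ may be degenerate. Moreover $\fh\simeq\fr$, and $Y$ is
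the algebra $W(\fr)$ of $t_\fr$. Put
\[
\Psi=\cq_\fr\circ\rho\circ\cq_\fg^{-1}:\cw(\fg)\to\cw(\fr).
\]
Combining Theorem \ref{main}, Lemma \ref{geo}, and Theorem \ref{mult} for
$(R,t_\fr)$, we get the following.

\begin{corollary}\label{cor}
For every $R$-differential algebra $B$, the map $\Psi\otimes I$ induces a
functorial algebra isomorphism $H(\Ind_{G/R}(B))\simeq\ch_R(B)$. In
particular, $\ch_G(M_G)\simeq\ch_R(M)$ for every $R$-manifold $M$.
\end{corollary}

For a quadratic pair, with $t$ the inverse of the form, this is [Ku, Theorem
2.5].

\section{The cubic Dirac operator and Vogan's conjecture}

We keep the hypothesis of Corollary \ref{cor}. Identify $\fr^\perp$ with
$\fp$ by $t$, so that $\fp$ acquires a nondegenerate $R$-invariant form. Put
$\ca=U(\fg)\otimes\Cl(\fp)\subset\cw(\fg)$. Then $\Ind_{G/R}(\bc)=\ca^R$.

The form $\gamma_\fp(u,v,w)=\langle u,[v,w]_\fp\rangle$ on $\fp$ is
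alternating. Indeed, for $\lambda,\mu,\nu\in\fr^\perp$ the expression
$\lambda([t\mu,t\nu])=t(\lambda,L_{t\mu}\nu)$ is skew in $\lambda,\nu$. With
dual bases $\{p_\ell\},\{p^\ell\}$ of $\fp$, define as Kostant does
\[
\cd=\sum_\ell p_\ell\otimes p^\ell-1\otimes q(\gamma_\fp)\in\ca^R .
\]

\begin{lemma}
The differential of $\Ind_{G/R}(\bc)=\ca^R$ is $\ad\cd$. In particular,
$(\ad\cd)^2=0$ on $\ca^R$.
\end{lemma}

\begin{proof}
Let $\{e_c\}$ now be a basis of $\fr$, with dual elements $\theta^c\in\fg^*$
vanishing on $\fp$. These super-commute with $\ca$. So both $d$ and
$\ad\cd+\sum_c\theta^cL_{e_c}$ are odd derivations $\ca\to\cw(\fg)$. By
\eqref{gen} they agree on $\fg$. They agree on $\mu\in\fr^\perp$ because
\[
[\cd,\mu]=t\mu-q(i_{t\mu}\gamma_\fp),\qquad
d_\wedge\mu=\sum_c\theta^c\wedge L_{e_c}\mu-i_{t\mu}\gamma_\fp .
\]
Hence they are equal, and the $L_{e_c}$ vanish on $\ca^R$.
\end{proof}

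For $x\in\fr$, let $\lambda(x)\in\wedge^2(\fp)$ be the element such that
$\alpha(x)=q(\lambda(x))$ satisfies $[\alpha(x),v]=[x,v]$ for $v\in\fp$. Let
$\xi:U(\fr)\to\ca$ be the homomorphism with
$\xi(x)=x\otimes1+1\otimes\alpha(x)$. Its image commutes with $\ca^R$. Write
$Z(G)=U(\fg)^G$ and $Z(R)=U(\fr)^R$. Let
$\operatorname{pr}:S(\fg)\to S(\fr)$ be induced by the projection along
$\fp$, and put
\[
\eta=\Duf_\fr\circ\operatorname{pr}\circ\Duf_\fg^{-1}:Z(G)\to Z(R).
\]

\begin{theorem}\label{vogan}
On $\ca^R$ we have
\[
\Ker(\ad\cd)=\xi(Z(R))\oplus\Imo(\ad\cd),
\]
and $\xi$ induces an algebra isomorphism $Z(R)\simeq H(\ca^R,\ad\cd)$. For
every $z\in Z(G)$ there is an odd $a_z\in\ca^R$ such that
\begin{equation}\label{vog}
z\otimes1-\xi(\eta(z))=\cd a_z+a_z\cd .
\end{equation}
\end{theorem}

\begin{proof}
By Corollary \ref{cor}, $\Psi$ is a quasi-isomorphism from $\ca^R$ to
$\cw(\fr)_R=Z(R)$, whose differential is zero. We show that $\Psi\xi=I$.

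For $x\in\fr$, define $j_\fp(x)$ and $\tau_\fp(x)$ by using $\ad x|_\fp$ and
$t_\fp$ in Definition 1.1. Then $j_\fg(x)=j_\fr(x)j_\fp(x)$, and
$\tau_\fg(x)$ acts on $\wedge(\fp)$ as $\tau_\fp(x)$. We use the identity
\[
q\bigl(j_\fp^{1/2}(x)\,e^{\tau_\fp(x)}\,e^{\lambda(x)}\bigr)=e^{\alpha(x)}
\]
of Alekseev--Meinrenken (see [M]), which holds for any skew endomorphism in
place of $\ad x|_\fp$. To check it, note that both sides are multiplicative
under orthogonal sums, and that a generic skew endomorphism splits into
blocks of size at most two. For $\lambda=\vartheta\,v_1\wedge v_2$ with
$v_1,v_2$ orthonormal, both sides equal
$\cos(\vartheta/2)+2\sin(\vartheta/2)\,v_1v_2$.

Since $\xi(e^x)=e^x\otimes e^{\alpha(x)}$, the identity gives
\[
\cq_\fg^{-1}\xi(e^x)=j_\fr^{-1/2}(x)\,e^x\otimes e^{\lambda(x)} .
\]
Applying $\rho$ and then $\cq_\fr$ gives $\Psi\xi(e^x)=e^x$. The powers
$x^n$ span $U(\fr)$, so $\Psi\xi=I$. The elements of $\xi(Z(R))$ are
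cocycles, and the first two assertions follow.

For $z\in Z(G)$, the element $z\otimes1$ is a cocycle, and
$\cq_\fg^{-1}(z\otimes1)=\Duf_\fg^{-1}(z)$. Hence
$\Psi(z\otimes1)=\eta(z)=\Psi\xi(\eta(z))$. So the two cocycles in
\eqref{vog} differ by a coboundary.
\end{proof}

For a $\fg$-module $V$ and a spin module $S$ of $\Cl(\fp)$, let $\cd_V$ be
the action of $\cd$ on $V\otimes S$. The Dirac cohomology
$H_D(V)=\Ker\cd_V/(\Ker\cd_V\cap\Imo\cd_V)$ is an $\fr$-module through
$\xi$.

\begin{corollary}
If $Z(G)$ acts on $V$ by a character $\chi$, then $\eta(z)$ acts on $H_D(V)$
by $\chi(z)$ for every $z\in Z(G)$.
\end{corollary}

\begin{proof}
Let $v\in\Ker\cd_V$. By \eqref{vog},
$\chi(z)v-\xi(\eta(z))v=\cd_Va_zv$. The left side lies in $\Ker\cd_V$ and
the right side in $\Imo\cd_V$.
\end{proof}

\begin{remark}
Corollary \ref{cor} and Theorem \ref{vogan} apply in the following cases,
where the pair is in general not quadratic.

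(1) Let $G=R\ltimes V$, where $R$ is any Lie group and $V$ is a
representation with an invariant nondegenerate symmetric form. Take
$t\in S^2(V)$ to be the inverse form. This includes the Poincar\'e groups
and the Cartan motion groups of [AS$_2$].

(2) Let $G/R$ be a naturally reductive Riemannian homogeneous space, with
$G$ connected and effective. By [Ko$_1$], the metric on $\fp$ extends
uniquely to an invariant nondegenerate symmetric form on the ideal
$\fp+[\fp,\fp]$ for which $\fp$ is orthogonal to the intersection of this
ideal with $\fr$. Take $t$ to be its inverse.
\end{remark}

\end{document}
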